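\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Divergent products of projections]{Why products of projections diverge: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kopeck\'a characterized, in terms of Johnson graphs, the families $L_1,\dots,L_K$ of closed subspaces of a Hilbert space which contain subspaces with a divergent product of orthogonal projections.

We give a short, self-contained proof of her theorem. It includes a new construction of a divergent product of three projections, based on one explicit sequence of vectors listed in two different orders. A single inequality then places this example inside the given spaces.
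\end{abstract}

\maketitle

\section*{Introduction}

Consider closed subspaces $L_1,\dots,L_K$ of a Hilbert space $H$, a point $z_0\in H$, and indices $k_1,k_2,\ldots\in[K]=\{1,\dots,K\}$. Writing $P(X)$ for the orthogonal projection onto $X$, put
\begin{equation}\label{iter}
z_n=P(L_{k_n})z_{n-1}.
\end{equation}
We say that the spaces \emph{admit a divergent product} if $z_0$ and $\{k_n\}$ can be chosen so that every $k\in[K]$ occurs infinitely often and $\{z_n\}$ does not converge in norm.

The iterates always converge weakly \cite{AA}. They converge in norm when $K=2$ \cite{N} and when $\{k_n\}$ is periodic \cite{Ha}. Paszkiewicz \cite{P1} found five spaces admitting a divergent product. Examples with three spaces followed in \cite{P2} and \cite{KM}, and a simpler one in \cite{KP}. Kopeck\'a \cite{K} then determined which families contain such an example.

Call a nonempty set $A\subset[K]$ \emph{singular} if $\bigcap_{k\in A}L_k$ is infinite dimensional or $\sum_{k\in A}L_k^\perp$ is not closed. Call a family $V$ of subsets of $[K]$ \emph{connected} if the graph on $V$ in which distinct $A,B$ are adjacent when $|A\cap B|=3$ is connected. For $V\subset\binom{[K]}4$ this graph is an induced subgraph of the Johnson graph $J(K,4)$.

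\begin{maintheorem}[Kopeck\'a \cite{K}]
Let $K\geq3$ and $\kappa=\min\{4,K\}$. For closed subspaces $L_1,\dots,L_K$ of $H$ the following are equivalent:
\begin{enumerate}
\item[(i)] some closed subspaces $\tilde L_k\subset L_k$, $k\in[K]$, admit a divergent product;
\item[(ii)] there is a connected family $V\subset\binom{[K]}{\kappa}$ of singular sets with $\bigcup V=[K]$.
\end{enumerate}
\end{maintheorem}

For $K\geq4$ this is the main result of \cite{K}, Theorem~4.1 there. For $K=3$ and $K=4$, condition (ii) says that $[K]$ is singular, and we recover the characterization of divergence in \cite[Theorem~3.6]{K}.

The proof of (ii)$\Rightarrow$(i) in \cite{K} imports the building blocks of \cite{KM,KP} and glues them together anew inside the spaces $L_k$. This requires a perturbation statement with thirteen conditions \cite[Proposition~3.4]{K} and estimates for almost orthogonal subspaces. We know of no other proof. Ours differs from it in three places.

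\begin{enumerate}
\item[(a)] The example with three spaces is built in one piece, with no blocks to glue. Listing an explicit basis in two orders gives two chains of subspaces, whose intersections carry each basis vector almost onto the next one.
\item[(b)] Of this example we retain only an approximate orbit which visits each coordinate finitely many times. We define $\tilde L_k$ by projecting onto $L_k$ the span of the points of the orbit assigned to $k$. Lemma~\ref{transfer} is the only perturbation estimate needed.
\item[(c)] For (i)$\Rightarrow$(ii) we follow the three most recently used indices. Their changes trace a walk in $J(K,4)$ directly.
\end{enumerate}

Several ideas are borrowed. Moving in small steps along an orthonormal sequence goes back to Hundal \cite{Hu} and Paszkiewicz \cite{P1}. Replacing a chain of projections by powers of a product of two projections (Lemma~\ref{powers}) is due to Paszkiewicz \cite{P1,P2}, and a single chain in which neighbouring blocks are interchanged appears in \cite{P2}. Passing the roles of three spaces from index to index along a walk in the graph is Kopeck\'a's idea \cite{K}.

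We use two classical results without proof. The first is the closed range theorem: a bounded operator between Hilbert spaces has closed range if and only if its adjoint does. The second is von Neumann's theorem \cite{N}: $(P(G)P(F))^rx\to P(F\cap G)x$ as $r\to\infty$, for all closed subspaces $F,G$ and every $x$.

Section~\ref{Ssing} describes singular sets geometrically, and Section~\ref{Snec} proves (i)$\Rightarrow$(ii). Section~\ref{Smodel} contains the example with three spaces. In Section~\ref{Ssuf} we deduce (ii)$\Rightarrow$(i) from it.

\medskip
{\bf Notation.} The scalars are real or complex, $|x|$ is the norm of a vector $x$, and $\bigvee M$ is the closed linear span of $M$. The standard basis of $\ell_2$ is $e_1,e_2,\dots$, its linear span is $c_{00}$, and $\supp x=\{p:\langle x,e_p\rangle\neq0\}$. The family of all $\kappa$-element subsets of $[K]$ is denoted by $\binom{[K]}{\kappa}$.

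\section{Almost common vectors}\label{Ssing}

A set is singular when the corresponding spaces nearly share infinitely many directions. This standard fact is a variant of \cite[Lemma~1.2]{K}.

\begin{lemma}\label{sing}
For a nonempty $A\subset[K]$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is singular;
\item[(ii)] for every finite dimensional $W\subset H$ and every $\delta>0$ there is a unit vector $w\perp W$ with $\dist(w,L_k)<\delta$ for all $k\in A$;
\item[(iii)] there is a bounded sequence $\{u_n\}$ with no convergent subsequence such that $\dist(u_n,L_k)\to0$ for all $k\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $D:H\to\bigoplus_{k\in A}H$ by $Dx=(P(L_k^\perp)x)_{k\in A}$. The kernel of $D$ is $\bigcap_{k\in A}L_k$, and the range of $D^*$ is $\sum_{k\in A}L_k^\perp$. So $A$ is nonsingular exactly when $D$ has finite dimensional kernel and closed range.

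If (ii) fails for some $W$, then $D$ is bounded below on $W^\perp$. Hence $\dim\ker D\leq\dim W$, the range $D(W^\perp)+D(W)$ is closed, and (i) fails. If (ii) holds, an inductively chosen orthonormal sequence gives (iii). Finally, if (i) fails, then $D$ is bounded below on $(\ker D)^\perp$. A bounded sequence with $Du_n\to0$ then approaches the finite dimensional space $\ker D$ and has a convergent subsequence, so (iii) fails.
\end{proof}

By (iii), a singular set stays singular if we enlarge the spaces or pass to a nonempty subset.

\section{From divergent products to Johnson graphs}\label{Snec}

Let $\{z_n\}$ be given by \eqref{iter}. The norms $|z_n|$ decrease, and so
\begin{equation}\label{step}
|z_{n-1}-z_n|^2=|z_{n-1}|^2-|z_n|^2\to0.
\end{equation}
We need two more known facts, whose proofs we include. The first one, for which see \cite{KR}, serves the same purpose in \cite{K}.

\begin{lemma}\label{orbit}
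\begin{enumerate}
\item[(i)] If $1\leq m\leq n$ and $k_m,\dots,k_n$ take at most two values, then $|z_m-z_n|^2\leq|z_m|^2-|z_n|^2$.
\item[(ii)] If $\{z_n\}$ has a convergent subsequence, then it converges.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $u=z_m$ and $P=P(L_{k_m})$. Let $Q$ be the other projection used ($Q=P$ if there is none), and let $R=PQP$. Since $Pu=u$, the vector $z_n$ equals $R^ju$ or $QR^ju$ for some $j\geq0$. As $0\leq R\leq I$,
\begin{align*}
\langle R^ju,u\rangle&\geq\langle R^{2j}u,u\rangle=|R^ju|^2,\\
\langle QR^ju,u\rangle=\langle R^{j+1}u,u\rangle&\geq\langle R^{2j+1}u,u\rangle=|QR^ju|^2.
\end{align*}
In both cases $\langle z_n,u\rangle\geq|z_n|^2$, which is the required inequality.

(ii) Let $z$ be the limit of a subsequence. Choose $\rho>0$ such that $\dist(z,L_k)\geq2\rho$ whenever $z\notin L_k$. If $n$ is large and $|z_n-z|<\rho$, then $|z_{n+1}-z|<2\rho$ by \eqref{step}. Hence $z\in L_{k_{n+1}}$, and therefore $|z_{n+1}-z|\leq|z_n-z|$. Thus $|z_n-z|$ is eventually nonincreasing, and it tends to zero.
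\end{proof}

\begin{theorem}\label{necessity}
Let $K\geq3$ and $\kappa=\min\{4,K\}$. If some closed subspaces $\tilde L_k\subset L_k$ admit a divergent product, then $[K]$ is the union of a connected family $V\subset\binom{[K]}\kappa$ of singular sets.
\end{theorem}

\begin{proof}
Enlarging the spaces preserves singularity, so we may assume that $\tilde L_k=L_k$. Let $\{z_n\}$ be divergent, with every index used infinitely often. For large $n$, let $T_n$ consist of the first three distinct indices in the list $k_n,k_{n-1},\dots,k_1$, and put $A_n=T_n\cup\{k_{n+1}\}$. We claim that
\begin{equation}\label{near}
\max_{k\in A_n}\dist(z_n,L_k)\to0.
\end{equation}
For $k=k_{n+1}$ use \eqref{step}. For $k\in T_n$, let $m\leq n$ be the last time at which $k_m=k$. If $m=n$, the distance is zero. Otherwise $k_{m+1},\dots,k_n$ take at most two values, and by Lemma~\ref{orbit}(i) and \eqref{step},
$$
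\dist(z_n,L_k)\leq|z_n-z_{m+1}|+|z_{m+1}-z_m|\leq2\bigl(|z_m|^2-|z_n|^2\bigr)^{1/2}.
$$
Since $k$ is used infinitely often, $m\to\infty$ as $n\to\infty$, and \eqref{near} follows.

By \eqref{near}, Lemma~\ref{orbit}(ii) and Lemma~\ref{sing}, a set which equals $A_n$ for infinitely many $n$ is singular. This settles the case $K=3$.

Let $K\geq4$. Always $T_{n+1}\subset A_n$, and $T_{n+1}=T_n$ unless $|A_n|=4$. As more than three indices occur infinitely often, there are infinitely many times $n_1<n_2<\dots$ with $|A_n|=4$. The triple $T_n$ is constant for $n_i<n\leq n_{i+1}$, so
\begin{equation}\label{cache}
k_n\in T_n\subset A_{n_i}\cap A_{n_{i+1}}\qquad(n_i<n\leq n_{i+1}).
\end{equation}
Thus consecutive terms of $\{A_{n_i}\}$ are equal or adjacent. Let $V$ consist of the sets occurring in this sequence infinitely often. They are singular. A tail of the sequence stays in $V$ and visits all its members, so $V$ is connected. By \eqref{cache}, $\bigcup V=[K]$.
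\end{proof}

\section{Three spaces}\label{Smodel}

We first obtain divergence from two decreasing chains of subspaces of $\ell_2$. Afterwards we replace the chains by three spaces.

\begin{lemma}\label{chains}
There exist unit vectors $h_1,h_2,\ldots\in c_{00}$, orthonormal sequences $\{f_a\}$ and $\{g_a\}$ each having linear span $c_{00}$, and permutations $\pi,\sigma$ of $\NN$ such that the spaces
$$
F_j=\bigvee\{f_a:a\geq\pi(j)\},\qquad G_j=\bigvee\{g_a:a\geq\sigma(j)\}
$$
satisfy $h_j\in F_j\cap G_j$ for all $j$, and
\begin{equation}\label{slow}
\sum_{j\geq2}|P(F_j\cap G_j)h_{j-1}-h_j|<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Split $\NN$ into the blocks $\Delta_i=\{2^i,\dots,2^{i+1}-1\}$, $i\geq0$. For $j=2^i(1+t)\in\Delta_i$ put
$$
v_j=(1-t)e_{2^i}+te_{2^{i+1}}+\frac{e_j}{j},\qquad h_j=\frac{v_j}{|v_j|}.
$$
Then $\supp h_j\subset[2^i,2^{i+1}]$. Moreover $|v_j|\geq1/\sqrt2$ and $|v_{j+1}-v_j|\leq\sqrt2\cdot2^{-i}+2/j\leq5/j$, so $\sum|h_j-h_{j-1}|^2<\infty$.

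If $j$ is a power of two, then $h_j=e_j$. Otherwise $h_j$ is the only one of our vectors with a nonzero $j$-th coordinate. Hence the $h_j$ are linearly independent, and for $j\in\Delta_i$ the vector $e_j$ is a combination of $h_j$, $h_{2^i}$ and $h_{2^{i+1}}$. Each $h_l$ occurs in only finitely many of these expansions, so the biorthogonal vectors $h_l^*$, defined by $\langle h_j,h_l^*\rangle=\delta_{jl}$, exist in $c_{00}$. For $x\in c_{00}$ we have the finite expansion
\begin{equation}\label{dual}
x=\sum_l\langle x,h_l\rangle h_l^*,
\end{equation}
because both sides have the same inner product with every $h_j$. Thus $\{h_l^*\}$ is an algebraic basis of $c_{00}$.

Now list $\NN$ in two ways:
\begin{align*}
&\Delta_1,\Delta_0,\Delta_3,\Delta_2,\Delta_5,\Delta_4,\dots&&\text{with each block in increasing order,}\\
&\Delta_0,\Delta_2,\Delta_1,\Delta_4,\Delta_3,\Delta_6,\dots&&\text{with each block in decreasing order.}
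\end{align*}
Let $\pi(j)$ and $\sigma(j)$ be the positions of $j$ in the first and in the second list. Two numbers from the same block or from neighbouring blocks come in opposite orders in the two lists. Blocks which are further apart keep their natural order in both. Consequently,
\begin{equation}\label{orders}
\text{if $j\in\Delta_i$, $l<2^{i+2}$ and $l\neq j$, then $\pi(l)<\pi(j)$ or $\sigma(l)<\sigma(j)$.}
\end{equation}
Apply the Gram--Schmidt process to $\{h_l^*\}$ in the order of the first list to get $\{f_a\}$, and in the order of the second list to get $\{g_a\}$. Then
$$
F_j^\perp=\spn\{h_l^*:\pi(l)<\pi(j)\},\qquad G_j^\perp=\spn\{h_l^*:\sigma(l)<\sigma(j)\}.
$$
In particular, $h_j\in F_j\cap G_j$.

Let $j\in\Delta_i$, $j\geq2$. The vector $x=h_{j-1}-\langle h_{j-1},h_j\rangle h_j$ is orthogonal to $h_j$. It is also orthogonal to every $h_l$ with $l\geq2^{i+2}$, since their supports are disjoint. By \eqref{dual} and \eqref{orders}, $x\in F_j^\perp+G_j^\perp$. Therefore $P(F_j\cap G_j)h_{j-1}=\langle h_{j-1},h_j\rangle h_j$, and the $j$-th term in \eqref{slow} equals $1-\langle h_{j-1},h_j\rangle=\frac12|h_j-h_{j-1}|^2$.
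\end{proof}

In the rest of this section we work in $\ell_2\oplus\ell_2$. We identify $\ell_2$ with the first summand, which we call $X$, and write $x'$ for the copy of $x\in\ell_2$ in the second summand. The next lemma is essentially \cite[Lemma~1.3]{P2}.

\begin{lemma}\label{powers}
Let $\{f_a\}$ be an orthonormal basis of $X$ and let $\eps_a>0$, $a\in\NN$. There exist a closed subspace $Y$ and numbers $s_a\in\NN$ such that every plane $\spn\{f_a,f_a'\}$ is invariant under $P(Y)$, and
$$
\Bigl|(P(X)P(Y))^{s_a}x-P\Bigl(\bigvee_{b\geq a}f_b\Bigr)x\Bigr|\leq\eps_a|x|\qquad(x\in X,\ a\in\NN).
$$
\end{lemma}

\begin{proof}
Put $\lambda_0=0$. Given $\lambda_{a-1}<1$, choose $s_a$ with $\lambda_{a-1}^{s_a}\leq\eps_a$, and then $\lambda_a\in(\lambda_{a-1},1)$ with $1-\lambda_a^{s_a}\leq\eps_a$. Let
$$
Y=\bigvee\bigl\{\sqrt{\lambda_a}\,f_a+\sqrt{1-\lambda_a}\,f_a':a\in\NN\bigr\}.
$$
Then $(P(X)P(Y))^{s_a}f_b=\lambda_b^{s_a}f_b$. The number $\lambda_b^{s_a}$ is within $\eps_a$ of $0$ for $b<a$, and within $\eps_a$ of $1$ for $b\geq a$.
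\end{proof}

The following proposition records all that we shall need to know about the example.

\begin{proposition}\label{model}
There exist closed subspaces $M_1,M_2,M_3$ of $\ell_2$, a sequence $c_1,c_2,\ldots\in[3]$ taking each value infinitely often, and vectors $x_0,x_1,\dots$ in the unit ball such that, for $y_n=P(M_{c_n})x_{n-1}$,
\begin{enumerate}
\item[(i)] $\sum_n|y_n-x_n|<\infty$;
\item[(ii)] $|x_n|=1$ for infinitely many $n$;
\item[(iii)] the sets $\Sigma_n=\supp x_{n-1}\cup\supp y_n$ are finite, and each $p\in\NN$ belongs to only finitely many of them.
\end{enumerate}
\end{proposition}

\begin{proof}
After renumbering the basis $\{e_p,e_p'\}$, we may use $\ell_2\oplus\ell_2$ in place of $\ell_2$. Take the objects of Lemma~\ref{chains}. For $j\geq2$, von Neumann's theorem gives $r_j\in\NN$ with
$$
|(P(G_j)P(F_j))^{r_j}h_{j-1}-P(F_j\cap G_j)h_{j-1}|\leq2^{-j}.
$$
Apply Lemma~\ref{powers} to $\{f_a\}$ and to $\{g_a\}$. We obtain spaces $Y$ and $Z$ such that, as operators on $X$, each $P(F_j)$ is within $2^{-j}/r_j$ of a positive power of $P(X)P(Y)$, and each $P(G_j)$ is within $2^{-j}/r_j$ of a positive power of $P(X)P(Z)$. Our three spaces are $X$, $Y$ and $Z$.

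The sequence $\{x_n\}$ starts at $x_0=h_1$ and runs through stages $j=2,3,\dots$. Stage $j$ leads from $h_{j-1}$ to $h_j$ as follows. Put
$$
u_0=h_{j-1},\quad u_1=P(F_j)u_0,\quad u_2=P(G_j)u_1,\quad\dots,\quad u_{2r_j}=P(G_j)u_{2r_j-1}.
$$
The stage has $2r_j$ legs. In leg $q$ we start at $u_{q-1}$ and apply, one projection at a time, the power which approximates $P(F_j)$ if $q$ is odd, or $P(G_j)$ if $q$ is even. The resulting vectors are the $y_n$. We set $x_n=y_n$, except at the end of the leg, where we set $x_n=u_q$ if $q<2r_j$ and $x_n=h_j$ if $q=2r_j$.

All three spaces are used in every stage, and (ii) is clear. The contribution of stage $j$ to the sum in (i) is at most
$$
2r_j\cdot2^{-j}/r_j+2^{-j}+|P(F_j\cap G_j)h_{j-1}-h_j|,
$$
so (i) follows from \eqref{slow}.

We check (iii) for the legs which use $Y$; those which use $Z$ are treated in the same way. The spaces $U_a=\spn\{f_b,f_b':b\leq a\}$ increase to $c_{00}\oplus c_{00}$. Both $U_a$ and $U_a^\perp$ are invariant under $P(X)$ and $P(Y)$. All the $u_q$ lie in $c_{00}$, because $F_j^\perp,G_j^\perp\subset c_{00}$ (complements taken in $X$). Hence each leg stays in some $U_a$, and the sets $\Sigma_n$ are finite.

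Given $p$, fix $a$ with $e_p,e_p'\in U_a$. As $\pi(j),\sigma(j)\to\infty$, the spaces $F_j$ and $G_j$ are orthogonal to $U_a$ for all large $j$. The legs of stage $j$ start in $F_{j-1}\cup F_j\cup G_j$. So for large $j$ they start, and remain, in $U_a^\perp$, where the coordinates $e_p$ and $e_p'$ vanish.
\end{proof}

\section{$K\geq3$ spaces}\label{Ssuf}

To move the example into the given spaces, we use the following estimate. Its error term involves only the two components of the vector being projected.

\begin{lemma}\label{transfer}
Let $L$ and $N$ be closed subspaces of $H$ such that $\dist(v,L)\leq|v|/2$ for all $v\in N$. Then $\tilde L=P(L)N$ is a closed subspace of $L$, and for $y\in N$ and $d\perp N$,
$$
|P(\tilde L)(y+d)-y|\leq\dist(y,L)+2\dist(d,L).
$$
\end{lemma}

\begin{proof}
For $v\in N$ we have $|v|\leq2|P(L)v|$, so $\tilde L$ is closed. Since $P(L)y\in\tilde L\subset L$, we get $|P(\tilde L)y-y|=\dist(y,L)$. Finally, for $v\in N$,
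$$
|\langle d,P(L)v\rangle|=|\langle P(L)d-d,v\rangle|\leq2\dist(d,L)\,|P(L)v|,
$$
whence $|P(\tilde L)d|\leq2\dist(d,L)$.
\end{proof}

Together with Theorem~\ref{necessity}, the next result proves the theorem of the Introduction.

\begin{theorem}\label{sufficiency}
Let $K\geq3$ and $\kappa=\min\{4,K\}$. If $[K]$ is the union of a connected family $V\subset\binom{[K]}\kappa$ of singular sets, then some closed subspaces $\tilde L_k\subset L_k$ admit a divergent product.
\end{theorem}

\begin{proof}
Take $c_n,x_n,y_n,\Sigma_n$ from Proposition~\ref{model}, and put $d_n=x_{n-1}-y_n$. We refer to $c_n$ as the colour of the time $n$.

\smallskip
\emph{The indices.} Adjacent members of $V$ share a triple. Since $V$ is connected and covers $[K]$, there are triples $T_1,T_2,\dots$ and sets $A_m\in V$ such that $T_m\cup T_{m+1}\subset A_m$ and every $k\in[K]$ lies in infinitely many $T_m$. (For $K=3$ all these sets equal $[3]$.) Inductively choose bijections $\varphi_m:[3]\to T_m$ such that $\varphi_{m+1}^{-1}=\varphi_m^{-1}$ on $T_m\cap T_{m+1}$.

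Split $\NN$ into consecutive finite intervals $I_1,I_2,\dots$, each containing times of all three colours. By Proposition~\ref{model}(iii), we can take $I_{m+1}$ so long that no $\Sigma_n$ with $n$ beyond $I_{m+1}$ meets any $\Sigma_l$ with $l\in I_1\cup\dots\cup I_m$. Then for every $p$ there is $m(p)$ with
\begin{equation}\label{window}
\{n:p\in\Sigma_n\}\subset I_{m(p)}\cup I_{m(p)+1}.
\end{equation}
Define $k_n=\varphi_m(c_n)$ for $n\in I_m$. Every $k\in[K]$ occurs infinitely often. Moreover,
\begin{equation}\label{perp}
d_n\perp y_l\quad\text{whenever}\quad k_n=k_l.
\end{equation}
Indeed, if $n$ and $l$ lie in the same interval or in neighbouring ones, then $c_n=c_l$, and $d_n\perp M_{c_n}\ni y_l$. Otherwise $d_n$ and $y_l$ have disjoint supports.

\smallskip
\emph{The spaces.} Let $\nu_p$ be the number of $n$ with $p\in\Sigma_n$, and put $\delta_p=2^{-p-1}/(1+\nu_p)$. Using Lemma~\ref{sing}(ii), choose inductively orthonormal vectors $w_1,w_2,\ldots\in H$ with
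$$
\dist(w_p,L_k)<\delta_p\quad\text{for all }k\in A_{m(p)}.
$$
Identify $\ell_2$ with a subspace of $H$ by $e_p\mapsto w_p$. Let $J_k$ be the union of the sets $\Sigma_n$ with $k_n=k$. If $p\in J_k$, then $k\in T_{m(p)}\cup T_{m(p)+1}\subset A_{m(p)}$ by \eqref{window}. Hence, by the triangle inequality,
\begin{equation}\label{close}
\dist(v,L_k)\leq|v|\sum_{p\in\supp v}\delta_p\qquad\text{if $v\in\ell_2$ and $\supp v\subset J_k$.}
\end{equation}
Define
$$
N_k=\bigvee\{y_n:k_n=k\},\qquad \tilde L_k=P(L_k)N_k.
$$
The vectors of $N_k$ are supported in $J_k$, and $\sum\delta_p\leq1/2$. So by \eqref{close}, Lemma~\ref{transfer} applies to $L_k$ and $N_k$. In particular, $\tilde L_k$ is a closed subspace of $L_k$.

\smallskip
\emph{Divergence.} We have $x_{n-1}=y_n+d_n$, where $y_n\in N_{k_n}$ and, by \eqref{perp}, $d_n\perp N_{k_n}$. Both summands have norm at most one and are supported in $\Sigma_n$. Lemma~\ref{transfer} and \eqref{close} give
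$$
\sum_n|P(\tilde L_{k_n})x_{n-1}-y_n|\leq3\sum_n\sum_{p\in\Sigma_n}\delta_p=3\sum_p\nu_p\delta_p<\infty.
$$
By this and Proposition~\ref{model}(i), there is $n_0$ with
$$
\sum_{n>n_0}|P(\tilde L_{k_n})x_{n-1}-x_n|\leq1/3.
$$
Start at $z_{n_0}=x_{n_0}$ and let $z_n=P(\tilde L_{k_n})z_{n-1}$ for $n>n_0$. Projections are contractions, so $|z_n-x_n|\leq1/3$ for all $n\geq n_0$.

Suppose that $z_n\to z$ in norm. By Proposition~\ref{model}(iii) the sequence $\{x_n\}$ is weakly null, so $|z|\leq1/3$. By Proposition~\ref{model}(ii), $|z|\geq2/3$. This contradiction shows that $\{z_n\}$ diverges.
\end{proof}

We finish with the form of the result which links divergence to cyclic products. These converge arbitrarily slowly exactly when $L_1^\perp+\dots+L_K^\perp$ is not closed \cite{BaGM,BDH,DH}. The corollary is contained in \cite[Corollary~3.5 and Theorem~3.6]{K}.

\begin{corollary}
Let $K\geq3$ and $L=\bigcap_{k\in[K]}L_k$. If $L_1^\perp+\dots+L_K^\perp$ is not closed, then some closed subspaces $\tilde L_k\subset L_k\cap L^\perp$ admit a divergent product. For $K=3$ and $K=4$ the converse holds as well.
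\end{corollary}

\begin{proof}
In the Hilbert space $L^\perp$, the spaces $L_k\cap L^\perp$ have trivial intersection, and their orthogonal complements are the spaces $L_k^\perp$. So $[K]$ is singular for this family exactly when $\sum L_k^\perp$ is not closed. In that case Theorem~\ref{sufficiency} applies with $V=\binom{[K]}\kappa$. For $K\leq4$ the only possible family is $V=\{[K]\}$, and Theorem~\ref{necessity} gives the converse.
\end{proof}

\end{document}
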